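\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\title{Truncated Bohmian trajectories as a thermodynamic limit of the actual ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The reduced density operator of a subsystem defines truncated Bohmian trajectories,
which are known to have the same position distribution at each time as the actual
trajectories. We prove that in typical states of a large environment they also approximate
the actual trajectories individually. If a subsystem in an arbitrary mixed state is typically
entangled with a thermal gas of $N$ particles, and no longer interacts with it, then the
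distance between the two trajectories tends to zero as $N\to\infty$, although the difference
between the two velocities does not. Within the gas itself the Bohmian particles have
an extensive kinetic energy, but their displacements tend to zero.
For an ideal gas the errors are $O(N^{-1/2})$. The convergence holds also for Bose and
Boltzmann gases with a smooth superstable interaction of finite range, at any density and
at any temperature at which the energy per particle is sharp. The mechanism is a fast
rotation of the configuration around the nodes of the wave function.
\end{abstract}

\vspace*{0.5cm}

\section{Introduction}

Bohmian mechanics \cite{bohm,book-durr} supplements the wave function of a closed system
with an actual configuration, whose velocity is determined by that wave function.
Quantum statistical mechanics, on the other hand, works mostly with mixed density operators
of subsystems. Nikoli\'c \cite{nikolic} connected the two by integrating the continuity equation
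over the environment. This gives a {\em truncated} velocity that depends only on the reduced
density operator. The main result of \cite{nikolic} is that the truncated trajectories
reproduce the Born distribution of the subsystem at each time, so that they can replace the
actual trajectories in predictions of measurement outcomes. They are offered there as an
effective description, and no claim is made that they stay close to the actual ones.

The earlier literature gives little reason to expect that they do.
Bell \cite{bell} wrote down the velocity associated with a density matrix in order to contrast
it with the Bohmian velocity. Appleby \cite{appleby} used it as a mean velocity in the presence
of decoherence, and Sanz and Borondo \cite{sanz} studied its integral curves.
D\"urr, Goldstein, Tumulka and Zangh\`\i\ \cite{dgtz}, and Maroney \cite{maroney}, considered it as
a fundamental law of motion. It is shown in \cite{dgtz} that this law is exact for a conditional
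density matrix, in which only spin is traced out, whereas a trace over positions gives just an
average velocity. For thermalized pure states, Destefani and Oriols \cite{destefani} argued and
found numerically that the actual velocities carry about half of the kinetic energy,
while the truncated velocities vanish in equilibrium. Avanzini, Fresch and Moro \cite{avanzini}
studied numerically a single trajectory in a random pure state of a small system.
We know of no bound on the distance between actual and truncated trajectories in such states.

In this paper we obtain such bounds, and so strengthen the equality of one-time distributions
in \cite{nikolic} to a convergence of individual paths. The convergence is not caused by a law of
large numbers for the velocity, whose fluctuations do not decrease with the size of the
environment. It occurs because the fluctuating part of the velocity is a circular motion whose
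frequency grows with the number of particles. Fast rotation close to a node is familiar in two and
three dimensions, where it has been treated by averaging \cite{efthymiopoulos}.
Our observation is that in a thermal state of many particles {\em almost every} configuration is
close to a node in this sense.

We begin in Sec.~\ref{SECtyp} with a review of the trajectories and of the notion of a typical
wave function, and compute the distribution of the actual velocity.

In Sec.~\ref{SECaver} we write the fluctuating velocity as a time derivative plus a remainder.
This gives an inequality, Theorem~\ref{THaver}, that holds for any smooth potential and any smooth
density operator, in or out of equilibrium.

In Sec.~\ref{SECgas} we apply it to a gas in equilibrium. Theorem~\ref{THgas} says that
the Bohmian particles of a large gas stay where they are, as the truncated ones do,
even though their speeds are of order one. No weak coupling, low density or high temperature is assumed.

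In Sec.~\ref{SECsub} the gas serves as the environment of a subsystem that need not be in equilibrium.
Theorem~\ref{THsub} says that the actual trajectory of the subsystem converges to the truncated one.

The meaning and the limitations of these results are discussed in Sec.~\ref{SECconc}.

\section{Bohmian mechanics of a typical pure state}
\label{SECtyp}

\subsection{Actual and truncated trajectories}
\label{SECreview}

This subsection and the next one collect known material.
We put $\hbar=1$ and absorb the masses into the coordinates. The particles are spinless, and
the configuration space is a flat torus with coordinates $x=(x_1,\ldots,x_d)$. Trajectories are lifted
to $\mathbb{R}^d$, so that displacements include windings. The Hamiltonian is
$\hat H=-\frac12\Delta+V$, where $V$ is real and smooth and may depend on time.

Let $\hat\rho(t)=\sum_n p_n|\psi_n(t)\rangle\langle\psi_n(t)|$ be a density operator, with orthonormal
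solutions $\psi_n$ of the Schr\"odinger equation. We always assume that it is {\em smooth}, meaning that
$\Tr\hat\rho(0)(1-\Delta)^m<\infty$ for all $m$. Then
\begin{equation}
 \Phi(x,t)=\big(\sqrt{p_n}\,\psi_n(x,t)\big)_n
\end{equation}
is a smooth function with values in the Hilbert space ${\cal K}=\ell^2$.
The scalar product in ${\cal K}$ is written $(f,g)$ and is antilinear in $f$. The quantities
\begin{equation}\label{vbar}
 \rho=\|\Phi\|^2,\qquad j=\im(\Phi,\nabla\Phi),\qquad \bar v=\frac{j}{\rho}
\end{equation}
obey $\partial_t\rho+\nabla\cdot(\rho\bar v)=0$.
For a single wave function $\psi$ they reduce to $|\psi|^2$, to the usual current, and to the Bohmian velocity
$v=\im(\nabla\psi/\psi)$. The {\em actual trajectory} $X(t)$ solves $\dot X=v(X,t)$.
If $x=(x_A,x_B)$, the {\em truncated trajectory} $X_A^{\rm tr}(t)$ of \cite{nikolic} is the integral curve of
\begin{equation}\label{vtr}
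 v_A^{\rm tr}=\frac{\int dx_B\,\im(\psi^*\nabla_A\psi)}{\int dx_B\,|\psi|^2}.
\end{equation}
We always take $X_A^{\rm tr}(0)=X_A(0)$.

If the initial point has density $\rho(\cdot,0)$, the integral curve of $\bar v$ almost surely exists for all times,
stays in $\{\rho>0\}$, and has density $\rho(\cdot,t)$ at time $t$. On a torus the argument of
\cite{berndl,teufel} is short. By the continuity equation, the curves that survive until time $t$ have density at most
$\rho(\cdot,t)$. Along them $d\ln\rho/dt=-\nabla\cdot\bar v$, and
$\rho|\nabla\cdot\bar v|\le\|\Phi\|\,\|\Delta\Phi\|+2\|\nabla\Phi\|^2$ is integrable.
Hence $\ln\rho$ almost surely stays bounded for bounded times, so the curve can be continued and no probability is lost.
This applies in particular to the actual trajectories.

\subsection{Typical wave functions}

Let $\xi_n$ be independent standard complex Gaussian variables, with joint distribution ${\sf G}$.
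For $f\in{\cal K}$ put $\xi(f)=\sum_n\xi_nf_n$, and define
\begin{equation}
 \psi(x,t)=\xi(\Phi(x,t)).
\end{equation}
All Sobolev norms of $\psi$ have finite mean square, so $\psi$ is almost surely a smooth solution of the
Schr\"odinger equation (compare \cite{smooth}). The distribution of $\psi/\|\psi\|$ under the probability measure
$\|\psi\|^2{\sf G}(d\xi)$ is called ${\rm GAP}(\hat\rho)$ \cite{jozsa,gap}.
If $\hat\rho$ is microcanonical, it is the uniform distribution on the unit sphere of the energy shell.
If $\hat\rho$ is canonical, it is the thermal distribution of the wave function proposed in \cite{gap}.

We draw the wave function from ${\rm GAP}(\hat\rho)$, and then $X(0)$ from the Born distribution of that wave function.
The symbols $\PP$ and $\E$ refer to both choices together. Thus a statement of probability close to one holds,
for most wave functions, for most initial configurations. By equivariance, the pair $(\xi,X(t))$ has the distribution
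\begin{equation}\label{joint}
 |\psi(x,t)|^2\,{\sf G}(d\xi)\,dx
\end{equation}
at every time. This is the only information about the statistics of trajectories that we shall use.

\subsection{The distribution of the velocity}
\label{SECvel}

On $\{\rho>0\}$ define
\begin{equation}
 e=\frac{\Phi}{\sqrt\rho},\qquad D_j=\partial_j-i\bar v_j,\qquad e_j=D_je,\qquad e_{jk}=D_jD_ke .
\end{equation}
Then $\|e\|=1$ and $(e,e_j)=0$. The positive semidefinite matrix
\begin{equation}
 C_{jk}=(e_k,e_j)
\end{equation}
is the quantum geometric tensor \cite{provost} of the map $x\mapsto e(x,t)$. Its trace and its largest eigenvalue,
\begin{equation}
 \kappa=\tr C,\qquad \lambda=\|C\| ,
\end{equation}
will be the two main quantities of the paper. Note that $\tr C^2\le\lambda\kappa$.

Put $\phi=\xi(e)=\psi/\sqrt\rho$ and $r=|\phi|$, and remove the phase of $\phi$ by defining $\xi'=\xi\,\phi^*/r$.
Let $\E_x$ denote the expectation conditioned on $X(t)=x$. By (\ref{joint}), $X(t)$ has density $\rho$, and the
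conditional distribution of $\xi$ is $|\phi|^2{\sf G}(d\xi)$. Therefore $r^2$ has the density $se^{-s}$ on $s>0$,
while the restriction of $\xi'$ to the orthogonal complement of $e$ is a standard Gaussian independent of $r$.
In particular,
\begin{equation}\label{mom}
 \E_x r^{-2}=1,\qquad \E_xr^2=2,\qquad \E_x|\xi'(f)|^2\le2\|f\|^2 .
\end{equation}
Write $\eta_j=\xi'(e_j)=\alpha_j+i\gamma_j$, with real $\alpha_j,\gamma_j$. The vector $\eta$ is a circular Gaussian with
covariance $C$, so $\alpha$ and $\gamma$ both have covariance $\frac12\re C$.
From $\psi=\sqrt\rho\,\phi$ we get
\begin{equation}\label{u}
 v=\bar v+u,\qquad u=\frac{\gamma}{r},\qquad \E_x u_k^2=\frac{C_{kk}}{2}.
\end{equation}
Thus $u$ has a Student distribution with four degrees of freedom. Computations of this kind are standard for
Gaussian random waves \cite{berry}.

By Wick's theorem, the variance of $|\eta|^2$ is $\tr C^2$, and $\E_x|\eta\cdot\eta|^2\le2\,\tr C^2$, where
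$\eta\cdot\eta=\sum_j\eta_j^2$. Since $2|\gamma|^2=|\eta|^2-\re(\eta\cdot\eta)$ and $2\alpha\cdot\gamma=\im(\eta\cdot\eta)$,
\begin{equation}\label{conc}
 \E_x\big(2|\gamma|^2-\kappa\big)^2+\E_x(2\alpha\cdot\gamma)^2\le 8\lambda\kappa .
\end{equation}

\section{Averaging over the rotation around the nodes}
\label{SECaver}

\subsection{Motivation}

For the planar vortex $\psi=x_1+ix_2$ the velocity is large near the node, but the particle only goes around a circle.
Its position relative to the node is $\frac12\nabla|\psi|^2$. Now (\ref{conc}) says that, if $\lambda\ll\kappa$,
the real and imaginary parts of the gradient of $\phi$ are nearly orthogonal and have nearly equal lengths.
So $\phi$ looks locally like such a vortex, and we expect the configuration to circle at a distance of order
$\kappa^{-1/2}$ from the nodal set, with a frequency of order $\kappa$.

This picture will not be used as an assumption. It only suggests that $u$ should be close to the time derivative of
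$\nabla|\phi|^2/\kappa$. The method of subtracting such a derivative is that of perturbed test functions in
averaging theory \cite{kushner}.

\subsection{An exact identity}

Fix a real constant $\bar E$ and put $D_t=\partial_t+i\bar E+\sum_j\bar v_jD_j$. For $f=e$ or $f=e_k$,
the derivative along the actual trajectory is
\begin{equation}
 \frac{d}{dt}\,\xi(f)=\xi\Big(D_tf+\sum_ju_jD_jf\Big)+i(v\cdot\bar v-\bar E)\,\xi(f).
\end{equation}
The last term cancels in the product $r\alpha_k=\re[\xi(e)^*\xi(e_k)]$. Using $u=\gamma/r$ we obtain
\begin{eqnarray}
 \frac{d}{dt}(r\alpha_k)&=&|\gamma|^2u_k+\frac{\alpha\cdot\gamma}{r}\,\alpha_k+\sum_j\gamma_j\,\re\xi'(e_{jk})
 \nonumber\\
 &&+\,\re[\xi'(D_te)^*\eta_k]+r\,\re\xi'(D_te_k).
\end{eqnarray}
Let $q(x,t)$ be any smooth positive function, to be chosen later close to $\kappa$, and put
$q'=\partial_tq+\bar v\cdot\nabla q$. Then
\begin{equation}\label{identity}
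 u=\frac{dg}{dt}+{\cal R},\qquad g=\frac{2r\alpha}{q},
\end{equation}
where
\begin{eqnarray}\label{rem}
 q{\cal R}_k&=&(q-2|\gamma|^2)u_k-\frac{2\alpha\cdot\gamma}{r}\,\alpha_k-2\sum_j\gamma_j\,\re\xi'(e_{jk})
 \nonumber\\
 &&-\,2\re[\xi'(D_te)^*\eta_k]-2r\,\re\xi'(D_te_k)+\frac{2\alpha_k}{q}\,(rq'+\gamma\cdot\nabla q).\qquad
\end{eqnarray}

\subsection{The size of the remainder}

Let $I$ be a set of coordinates. A subscript $I$ on a vector denotes its components in $I$. Define
\begin{equation}
 \kappa_I=\sum_{k\in I}\|e_k\|^2,\qquad b_I^2=\sum_{j=1}^d\sum_{k\in I}\|e_{jk}\|^2,\qquad
 \tau_I^2=\sum_{k\in I}\|D_te_k\|^2 ,
\end{equation}
and $\mu_k=\sum_j\im(e_{jk},e_j)$. The subscript is omitted when $I$ contains all coordinates.

Only the third term in (\ref{rem}) needs care, because the Cauchy--Schwarz inequality would bound it with
$\kappa$ instead of $\lambda$. Fix $k$ and let $Z_j=\re\xi'(e_{jk})$. Given $x$ and $r$, we can write
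$\gamma=Py$ and $Z=Z_0+Qy$, where $y$ is a standard real Gaussian vector and $\|P\|^2\le\lambda/2$.
Here and below, $|\cdot|$ applied to a matrix is the Hilbert--Schmidt norm. The mean of $\gamma\cdot Z$ is $\mu_k/2$,
and its variance is at most
\[
 |P^TZ_0|^2+2|P^TQ|^2\le\lambda\,(|Z_0|^2+|Q|^2).
\]
The last bracket is the mean of $|Z|^2$ at fixed $r$. Averaging over $r$ and using (\ref{mom}) gives
\begin{equation}
 \E_x(\gamma\cdot Z)^2\le\frac{\mu_k^2}{4}+2\lambda\sum_j\|e_{jk}\|^2 .
\end{equation}
The other terms of (\ref{rem}) are bounded by the Cauchy--Schwarz inequality, using (\ref{mom}), (\ref{conc}) and
$\E_x(\gamma\cdot\nabla q)^2\le\lambda|\nabla q|^2/2$. The result is $\E_x|{\cal R}_I|\le c\,{\cal E}_I$, with a numerical
constant $c$ and
\begin{eqnarray}\label{calE}
 {\cal E}_I&=&\frac{\sqrt{\kappa_I}}{q}\left(|q-\kappa|+\sqrt{\lambda\kappa}+\|D_te\|
 +\frac{|q'|+\sqrt\lambda\,|\nabla q|}{q}\right)
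 \nonumber\\
 &&+\,\frac{\sqrt\lambda\,b_I+|\mu_I|+\tau_I}{q}.
\end{eqnarray}
Similarly,
\begin{equation}\label{gbound}
 \E_x|g_I|\le\frac{c\sqrt{\kappa_I}}{q},\qquad \E_x|g_I||u_I|\le\frac{\kappa_I}{q}.
\end{equation}

We also need to bound $g_I$ uniformly in time. Let $a(t)$ be the positive part of
$|g_I(t)|-|g_I(0)|-\int_0^t|{\cal R}_I|\,ds$. By (\ref{identity}), $a\dot a\le|g_I||u_I|$ for almost every $t$.
Hence $a(t)^2\le2\int_0^t|g_I||u_I|\,ds$, and integration of (\ref{identity}) gives
\begin{equation}\label{path}
 \left|\int_0^tu_I\,ds\right|\le2|g_I(0)|+2\int_0^t|{\cal R}_I|\,ds+\left(2\int_0^t|g_I||u_I|\,ds\right)^{1/2}.
\end{equation}
The right-hand side increases with $t$, and its expectation involves only the one-time distributions (\ref{joint}).

\subsection{Summary}

Taking the expectation of (\ref{path}), with the integrands restricted to a region ${\cal O}$, we have proved the following.

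\begin{theorem}\label{THaver}
Let $\hat\rho$ be a smooth density operator and let the wave function be ${\rm GAP}(\hat\rho)$-distributed.
Let ${\cal O}$ be a compact set of points $(x,t)$ with $\rho>0$ and $0\le t\le T$, and write
$\langle f\rangle_t=\int_{(x,t)\in{\cal O}}\rho f\,dx$. Let ${\cal D}_I$ be the supremum of
\[
 \left|X_I(t)-X_I(0)-\int_0^t\bar v_I(X(s),s)\,ds\right|
\]
over those $t$ up to which the trajectory has stayed in ${\cal O}$ (and zero if there are none).
Then, for every smooth $q>0$ and every real $\bar E$,
\begin{equation}\label{main}
 \E\,{\cal D}_I\le c\left[\left\langle\frac{\sqrt{\kappa_I}}{q}\right\rangle_0
 +\left(\int_0^T\left\langle\frac{\kappa_I}{q}\right\rangle_tdt\right)^{1/2}
 +\int_0^T\langle{\cal E}_I\rangle_t\,dt\right].
\end{equation}
The constant $c$ is numerical; it does not depend on the dimension, the potential or the state.
\end{theorem}

The right-hand side refers only to the density operator. Estimating it is a problem in ordinary quantum statistical mechanics.

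\section{A gas in thermal equilibrium}
\label{SECgas}

We now consider $N$ particles with positions ${\bf x}_a$ in a cubic three-dimensional torus $\Lambda$, and let
$N\to\infty$ at fixed density $N/|\Lambda|$. The density operator is a function of the time-independent Hamiltonian.
The bracket $\langle\cdot\rangle$ denotes both the quantum average and the integral against $\rho$.
From now on $c$ is a positive constant that may change from line to line. It may depend on the density, temperature
and interaction, but not on $N$, which is assumed large. We take
\begin{equation}
 \bar E=\langle\hat H\rangle,\qquad \hat h=\hat H-\bar E,\qquad \sigma=\frac{\langle\hat h^2\rangle^{1/2}}{N}.
\end{equation}

With real eigenfunctions $\psi_n$, the vector $\Phi(x,0)$ is real, and time evolution acts on it by a unitary operator
on ${\cal K}$ that does not depend on $x$. Consequently $\bar v=0$, $\mu=0$, and all the norms in (\ref{calE}) are independent of time.
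Letting $\hat H$ act on ${\cal K}$ by multiplication with its eigenvalues, we have $D_te=-i\hat he$ and $D_te_k=-i\hat he_k$.
We write
\begin{equation}\label{theta}
 \vartheta=\|\hat he\|,\qquad \langle\vartheta^2\rangle=\sigma^2N^2 .
\end{equation}
Since $j=0$, the ensemble assigns zero truncated velocity to every subset of the particles.

\subsection{The ideal gas}
\label{SECideal}

By an {\em ideal gas} we mean distinguishable particles with $V=0$, in one of two ensembles. The first is canonical at a
fixed temperature. The second is a nonempty microcanonical shell with energy between $N/c$ and $cN$ and width at most $c\sqrt N$.

In the basis of plane waves, $\rho$ is constant and $D_j$ multiplies a component of $e$ by $i$ times its $j$'th momentum.
The ensemble is invariant under permutations and sign changes of the $3N$ momentum components, so $C$ is a multiple of the identity.
We find the constants
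\begin{equation}\label{ideal}
 \kappa=2\bar E,\quad \lambda=\frac{2\bar E}{3N},\quad b^2=4\langle\hat H^2\rangle,\quad
 \tau^2=2\langle\hat h^2\hat H\rangle,\quad \vartheta=\sigma N .
\end{equation}
In both ensembles $N/c\le\kappa\le cN$, $\lambda\le c$, $b+\tau\le cN$ and $\vartheta\le c\sqrt N$.
(In the canonical one, the energy is a sum of $N$ independent terms with bounded moments.)
The choice $q=\kappa$ gives ${\cal E}\le c$, so (\ref{main}) yields
\begin{equation}\label{idealres}
 \E\sup_{t\le T}|X(t)-X(0)|\le c\,(1+T).
\end{equation}
This is the displacement in the whole $3N$-dimensional space. It is smaller by a factor $\sqrt N$ than the speed would suggest.

We note also that $\Tr\hat\rho^2\le c/N$. In the canonical ensemble $\Tr\hat\rho^2$ is exponentially small, and a shell
contains at least $3N$ states because of the symmetry just mentioned.

\subsection{The interacting gas}
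\label{SECint}

By an {\em interacting gas} we mean either bosons or distinguishable particles in the canonical state
$\hat\rho=e^{-\beta\hat H}/Z(\beta)$, with $0<\beta<\infty$ and
$V=\sum_{a<a'}w({\bf x}_a-{\bf x}_{a'})$. The function $w$ is smooth, even, and supported in the unit ball.
Let $m_a$ be the number of particles within distance 1 of ${\bf x}_a$, including the $a$'th one, and let $M=\sum_am_a$.
We assume superstability \cite{ruelle} in the form
\begin{equation}\label{super}
 V\ge c_1M-c_2N,\qquad c_1>0 ,
\end{equation}
with constants independent of $N$ and $\Lambda$. For example, this holds if $w\ge0$ and $w(0)>0$.
We add the irrelevant constant $c_2N$ to $V$, so that $N\le M\le cV$.

A unit ball can be covered by a bounded number of sets of diameter 1, which implies $\max_am_a\le c\sqrt M$.
The operator norm of the Hessian of $V$ is at most $c\max_am_a$, and $|\nabla V|^2+|\nabla^2V|^2\le c\sum_am_a^2$. Therefore
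\begin{equation}\label{Vbounds}
 |\Delta V|\le cV,\qquad \|\nabla^2V\|\le cV^{1/2},\qquad |\nabla V|^2+|\nabla^2V|^2\le cV^{3/2}.
\end{equation}

We need some moments of the energy. Since $V\ge0$, $Z(\beta/2)$ is at most the free partition function.
The latter is at most $(cN)^N$ for distinguishable particles. For bosons it is at most $e^{cN}$, by comparison with the
grand canonical partition function at fugacity $1/2$. The average of $V$ over uniformly distributed positions is at most $cN$.
Hence $Z(\beta)\ge(N/c)^N$ for distinguishable particles, by the Peierls--Bogoliubov inequality, and
$Z(\beta)\ge e^{-cN}$ for bosons, by using the constant trial function. In both cases
$\langle e^{\beta\hat H/2}\rangle\le e^{cN}$. Separating the energies above and below a large multiple of $N$, we get
\begin{equation}\label{Hmom}
 \langle\hat H^2\rangle\le cN^2,\qquad \langle\hat h^2\hat H\rangle\le c\,(1+\sigma^2N^3).
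\end{equation}
For $\hat K=-\frac12\Delta$, integration by parts gives $\hat KV+V\hat K\ge-\frac12(\Delta V)\ge-cV$. Hence
\begin{equation}\label{KV}
 \langle\hat K^2\rangle+\langle V^2\rangle\le cN^2 .
\end{equation}

Next, we may identify $\Phi(x,0)$ with the function $z\mapsto\Phi(x,z)$, where $\Phi(x,z)$ is the integral kernel of $\hat\rho^{1/2}$.
This kernel is smooth and strictly positive. Put $R=\sqrt\rho$, so that $\Phi=Re$. Then
\begin{equation}\label{polar}
 \frac{\|\nabla\Phi\|^2}{\rho}=\kappa+|\nabla\ln R|^2,\qquad (e,\Delta\Phi)=\Delta R-R\kappa .
\end{equation}
For any positive smooth function $f$ on a torus,
\[
 \int\frac{|\nabla f|^4}{f^2}=\int\frac{|\nabla f|^2\Delta f+2\nabla f\cdot(\nabla^2f)\nabla f}{f},
 \qquad \int|\nabla^2f|^2=\int(\Delta f)^2 .
\]
It follows that $\int|\nabla f|^4/f^2\le9\int(\Delta f)^2$, an inequality of the type found in \cite{lions}.
Apply it to $f=\Phi(\cdot,z)$ and integrate over $z$. Since
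$\|\nabla\Phi\|^4/\rho\le\int dz\,|\nabla_x\Phi|^4/\Phi^2$, we get
\begin{equation}\label{four}
 \big\langle(\kappa+|\nabla\ln R|^2)^2\big\rangle\le36\langle\hat K^2\rangle\le cN^2 .
\end{equation}
By (\ref{polar}), this implies $\int(\Delta R)^2\le cN^2$. Finally we use the identities
\begin{eqnarray*}
 Re_{jk}&=&\partial_j\partial_k\Phi-(\partial_j\partial_kR)e-(\partial_jR)e_k-(\partial_kR)e_j ,\\
 R\hat he_k&=&\hat h\,\partial_k\Phi-(\partial_kR)\hat he ,
\end{eqnarray*}
together with $\partial_j\kappa=2\sum_k(e_{jk},e_k)$ and $\int\|\hat h\nabla\Phi\|^2\le2\langle\hat h^2\hat H\rangle$.
With (\ref{theta}) and (\ref{Hmom})--(\ref{four}) they give
\begin{equation}\label{btau}
 \langle b^2\rangle\le cN^2,\qquad \langle\tau\rangle\le c\,(1+\sigma N^{3/2}),\qquad |\nabla\kappa|\le2\sqrt\kappa\,b .
\end{equation}

\subsection{The largest eigenvalue is subextensive}

The crucial property is that $\lambda$ is much smaller than $N$. We shall prove it without any assumption on the decay of correlations.

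By the Feynman--Kac formula \cite{ginibre}, $\Phi(x,z)^2$ is the total weight of pairs of paths of duration $\beta/2$
from $x$ to $z$, up to permutations in the Bose case. To write it explicitly, let $\tilde x\in\mathbb{R}^{3N}$.
Let $\Omega$ consist of a point $z$ in the fundamental cell, a period vector $\nu$ of the torus, two permutations $\pi_\pm$
(trivial for distinguishable particles), and two Brownian bridges ${\sf b}_\pm$ on $[0,\beta/2]$ vanishing at both ends.
Put $z_+=\pi_+z$, $z_-=\pi_-z+\nu$, and
\begin{eqnarray}
 \omega_\pm(s)&=&(1-2s/\beta)\,\tilde x+(2s/\beta)\,z_\pm+{\sf b}_\pm(s),\\
 U(\tilde x,\Omega)&=&\sum_\pm\left[\frac{|\tilde x-z_\pm|^2}{\beta}+\int_0^{\beta/2}V(\omega_\pm(s))\,ds\right].
\end{eqnarray}
Let $\E'$ be the expectation in the probability measure proportional to $e^{-U}d\tilde x\,d\Omega$, where $d\Omega$ is the product of
the Lebesgue, counting and bridge measures. If $x$ is $\tilde x$ modulo periods, the pair $(x,z)$ has the density $\Phi(x,z)^2$.
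By cyclicity of the trace, $V(\omega_\pm(s))$ has the same distribution as $V(x)$ for each $s$.
So the average $\bar V$ of $V$ along the two paths obeys $\E'\bar V^2\le cN^2$.

Define $S=-\nabla_{\tilde x}U$ and
\begin{equation}
 \Theta=\nabla^2_{\tilde x}U=\frac4\beta+\sum_\pm\int_0^{\beta/2}(1-2s/\beta)^2\,\nabla^2V(\omega_\pm(s))\,ds .
\end{equation}
By (\ref{Vbounds}), the bound $N\le cV$, and Jensen's inequality,
\begin{equation}\label{Thetabounds}
 |\tr\Theta|\le c\bar V,\qquad \|\Theta\|\le c\bar V^{1/2},\qquad |\Theta|^2\le c\bar V^{3/2}.
\end{equation}
At fixed $N$ the weight has Gaussian tails and the derivatives of $V$ are bounded, so we may differentiate under the integral
and integrate by parts in $\tilde x$. This gives
\begin{equation}\label{score}
 \nabla_x\ln\Phi^2=\E'[S|x,z],\qquad \frac{\nabla^2\rho}{\rho}=\E'[S\otimes S-\Theta\,|x].
\end{equation}
Since $e_j=\frac12e\,\partial_j\ln(\Phi^2/\rho)$, the matrix $4C$ is the covariance of $\E'[S|x,z]$ at given $x$.
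Conditional averaging reduces a covariance, so
\begin{equation}\label{Cupper}
 0\le4C\le{\rm Cov}'(S|x)=\nabla^2\ln\rho+\E'[\Theta|x].
\end{equation}

It remains to bound $\nabla^2\ln\rho$. Let $Y=|S|^2-\tr\Theta=e^U\Delta_{\tilde x}e^{-U}$.
Two integrations by parts give
\begin{equation}
 \E'Y^2=\E'\big[\,|\Theta|^2+S\cdot\Theta S\,\big].
\end{equation}
Now $S\cdot\Theta S\le\|\Theta\|(|Y|+|\tr\Theta|)\le\frac12Y^2+c\bar V^{3/2}$, by (\ref{Thetabounds}).
Thus $\E'Y^2\le cN^{3/2}$, and (\ref{score}) implies
\begin{equation}\label{lap}
 \big\langle(\Delta\rho/\rho)^2\big\rangle\le cN^{3/2}.
\end{equation}
For $L=\ln\rho$, we integrate the identity $\frac12\Delta|\nabla L|^2=|\nabla^2L|^2+\nabla L\cdot\nabla\Delta L$ against $\rho$,
as in the usual computation of the dissipation of Fisher information \cite{villani}. We obtain
\begin{equation}\label{hess}
 \big\langle|\nabla^2\ln\rho|^2\big\rangle=\int\Delta\rho\,\Big(\Delta L+\frac12|\nabla L|^2\Big)
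 =2\int\Delta\rho\,\frac{\Delta R}{R}\le cN^{7/4}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality, (\ref{lap}), and $\int(\Delta R)^2\le cN^2$.
Together with (\ref{Cupper}) and (\ref{Thetabounds}), this proves
\begin{equation}\label{lambda}
 \langle\lambda\rangle\le cN^{7/8}.
\end{equation}

\subsection{The displacement of the particles}

We apply Theorem~\ref{THaver} to all coordinates and the whole configuration space, with $q=\kappa+\epsilon N$.
The term $\epsilon N$ makes a lower bound on $\kappa$ unnecessary at this stage. From (\ref{calE}) and (\ref{btau}),
\begin{equation}
 {\cal E}\le\sqrt{\epsilon N}+\sqrt\lambda+\frac{\vartheta}{\sqrt{\epsilon N}}+\frac{3\sqrt\lambda\,b+\tau}{\epsilon N}.
\end{equation}
Put $\delta_N=N^{-1/16}+\sigma$, which is bounded by (\ref{Hmom}). For bounded $\epsilon$, the estimates (\ref{theta}), (\ref{btau})
and (\ref{lambda}) give $\langle{\cal E}\rangle\le c\sqrt N(\sqrt\epsilon+\delta_N/\epsilon)$. We choose $\epsilon=\delta_N^{2/3}$.
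The first two terms in (\ref{main}) are then at most $c(1+\sqrt T)$, so
\begin{equation}\label{intres}
 \E\sup_{t\le T}|X(t)-X(0)|\le c\,(1+T)\sqrt N\,\delta_N^{1/3}.
\end{equation}

\subsection{The trace is extensive}

We shall now show that $\kappa$ is of order $N$ with high probability. This means that (\ref{intres}) is not a consequence of
small velocities, and it will be needed in Sec.~\ref{SECsub}. In this subsection we assume that $\sigma\to0$.
We fix $0<\epsilon<1$, and the constants $c$ do not depend on it.

First we replace $\kappa$ by a function whose gradient is better controlled. The Hamiltonian acts on $\Phi(x,z)$ in the same way
through $x$ and through $z$. Hence (\ref{polar}) gives $\kappa=2(e,\hat He)-2V+\Delta R/R$, that is,
\begin{equation}
 \kappa=\tilde\kappa+2(e,\hat he)+\frac{\Delta\rho}{2\rho},\qquad
 \tilde\kappa=2(\bar E-V)-|\nabla\ln R|^2 .
\end{equation}
By (\ref{theta}) and (\ref{lap}), $\langle|\kappa-\tilde\kappa|\rangle=o(N)$.
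Let $\chi=\chi_0(\tilde\kappa/\epsilon N)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals 1 on $[-2,2]$,
and vanishes outside $[-3,3]$. Then
\begin{equation}\label{chi1}
 \PP(\kappa\le\epsilon N)\le\langle\chi\rangle+o(1),\qquad \langle\chi^2\kappa\rangle\le3\epsilon N+o(N).
\end{equation}
On the support of $\chi$ we have $V+|\nabla\ln R|^2\le cN$, and hence also $M\le cN$.
Since $\nabla\tilde\kappa=-2\nabla V-(\nabla^2\ln\rho)\nabla\ln R$, the bounds (\ref{Vbounds}) and (\ref{hess}) give
\begin{equation}\label{chi2}
 \langle|\nabla\chi|^2\rangle\le c\,\epsilon^{-2}N^{3/4}.
\end{equation}

Next we choose observables for Bogoliubov's inequality. Let $\zeta$ be a nonzero smooth function supported in the ball of radius
$1/2$, with $0\le\zeta\le1$. For ${\bf y}\in\Lambda$ define
\begin{equation}
 F_{\bf y}(x)=\Big(1+\sum_a\zeta({\bf x}_a-{\bf y})^2\Big)^{1/2},\qquad
 \hat J_{\bf y}=\chi\,\nabla F_{\bf y}\cdot(\nabla-\nabla\ln R).
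\end{equation}
Both commute with permutations, so they are defined also for bosons.
The gradient of $F_{\bf y}$ obeys $|\nabla F_{\bf y}|\le c$, and involves only the particles within distance $1/2$ of ${\bf y}$.
The number of these particles, times a constant, bounds $|\Delta F_{\bf y}|$. If the $a$'th particle is among them, then $F_{\bf y}^2\le1+m_a$.
Consequently, for every vector $s\in\mathbb{R}^{3N}$,
\begin{equation}\label{F1}
 \int d{\bf y}\,(s\cdot\nabla F_{\bf y})^2\le c|s|^2,\qquad \int d{\bf y}\,(\Delta F_{\bf y})^2\le cM ,
\end{equation}
\begin{equation}\label{F2}
 \frac{N^2}{cM}\le\frac1c\sum_a\frac{1}{m_a}\le\int d{\bf y}\,|\nabla F_{\bf y}|^2\le cN .
\end{equation}
We have $\hat J_{\bf y}\Phi=\chi R\sum_j(\partial_jF_{\bf y})e_j$ and
\[
 \hat J_{\bf y}^\dagger=-\hat J_{\bf y}-2\chi\nabla F_{\bf y}\cdot\nabla\ln R-\nabla\chi\cdot\nabla F_{\bf y}-\chi\Delta F_{\bf y}.
\]
Thus (\ref{chi1}), (\ref{chi2}) and (\ref{F1}) show that, for $N$ large enough depending on $\epsilon$,
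\begin{equation}
 G_0\equiv\int d{\bf y}\,\langle\hat J_{\bf y}^\dagger\hat J_{\bf y}\rangle\le c\epsilon N,\qquad
 G_1\equiv\int d{\bf y}\,\langle\hat J_{\bf y}\hat J_{\bf y}^\dagger\rangle\le cN .
\end{equation}

Bogoliubov's inequality, in its form with the Duhamel function \cite{roepstorff,dls}, reads
\begin{equation}\label{bog}
 |\langle[\hat J,F]\rangle|^2\le\beta\,\langle[F,[\hat H,F]]\rangle\int_0^1ds\sum_{m,n}p_m^sp_n^{1-s}|J_{mn}|^2 ,
\end{equation}
where $J_{mn}$ are matrix elements in the energy basis. It is the Cauchy--Schwarz inequality for
$\sum_{m,n}(p_n-p_m)J_{nm}F_{mn}$, with the weights $\int_0^1p_m^sp_n^{1-s}ds$.
All these sums converge, because $\hat\rho$ and the coefficients of our operators are smooth. In our case
$[\hat J_{\bf y},F_{\bf y}]=\chi|\nabla F_{\bf y}|^2$ and $[F_{\bf y},[\hat H,F_{\bf y}]]=|\nabla F_{\bf y}|^2$.
We take the square root of (\ref{bog}), integrate over ${\bf y}$, and use (\ref{F2}) with the Cauchy--Schwarz and H\"older inequalities.
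The result is
\begin{equation}
 N^2\langle\chi\rangle^2\le cN\int_0^1G_0^{1-s}G_1^s\,ds\le\frac{cN^2}{\ln(1/\epsilon)} .
\end{equation}
By (\ref{chi1}), we conclude that
\begin{equation}\label{kappa}
 \limsup_{N\to\infty}\PP(\kappa\le\epsilon N)\le\frac{c}{\sqrt{\ln(1/\epsilon)}} .
\end{equation}

In particular $\langle\kappa\rangle\ge N/c$. This also shows that the state is highly mixed.
By (\ref{polar}), the trial function $R$ has the energy $\bar E-\langle\kappa\rangle/2$, so the ground state energy obeys
$E_0\le\bar E-N/c$. If $p_0$ is the largest eigenvalue of $\hat\rho$, then $p_0(\bar E-E_0)^2\le\sigma^2N^2$. Therefore
\begin{equation}\label{purity}
 \Tr\hat\rho^2\le p_0\le c\sigma^2\to0 .
\end{equation}

\subsection{Summary}

Let ${\bf X}_a(t)$ be the actual position of the $a$'th particle. By (\ref{u}), $\E|\dot X|^2=\langle\kappa\rangle/2$.
Hence (\ref{idealres}), (\ref{intres}) and (\ref{kappa}) prove the following.

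\begin{theorem}\label{THgas}
Let the wave function of the gas be ${\rm GAP}(\hat\rho)$-distributed. Then, for all $T>0$,
\begin{equation}\label{freeze}
 \E\sup_{t\le T}\left(\frac1N\sum_{a=1}^N|{\bf X}_a(t)-{\bf X}_a(0)|^2\right)^{1/2}\le c\,(1+T)\,\varepsilon_N ,
\end{equation}
where $\varepsilon_N=N^{-1/2}$ for the ideal gas of Sec.~\ref{SECideal}, and
$\varepsilon_N=(N^{-1/16}+\sigma)^{1/3}$ for the interacting gas of Sec.~\ref{SECint}.
If $\sigma\to0$, then $\varepsilon_N\to0$, while
\begin{equation}
 \liminf_{N\to\infty}\;\frac1N\sum_{a=1}^N\E|\dot{\bf X}_a|^2>0 .
\end{equation}
\end{theorem}

By permutation symmetry, the right-hand side of (\ref{freeze}) also bounds $\E|{\bf X}_1(T)-{\bf X}_1(0)|$.
So a tagged particle, although coupled at full strength to the other ones, follows the constant truncated trajectory of the ensemble.

The condition $\sigma\to0$ says that the heat capacity is $o(N^2)$, and is meant to exclude a first order transition.
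Indeed, $\sigma^2N^2=-d\bar E/d\beta$ implies $\int_{\beta_1}^{\beta_2}\sigma^2d\beta\le c/N$ for fixed $0<\beta_1<\beta_2$.
Thus $\varepsilon_N\le cN^{-1/48}$ on this interval, except on a set of $\beta$ of measure $O(N^{-7/8})$.

\section{A subsystem entangled with the gas}
\label{SECsub}

\subsection{The state of the closed system}

Let $A$ be a fixed system with a smooth, possibly time-dependent, potential. Its particles may obey any statistics, and
its density operator $\hat\rho_A(t)$ is smooth but otherwise arbitrary. Let $B$ be one of the gases of Sec.~\ref{SECgas},
with $\sigma\to0$. We assume that $\hat H=\hat H_A+\hat H_B$ for $0\le t\le T$, and draw the wave function from
${\rm GAP}(\hat\rho_A\otimes\hat\rho_B)$. If $\hat\rho_A$ is mixed, this wave function is almost surely entangled.
Each eigenstate of $\hat\rho_A$ is paired with its own random thermal wave function of the gas.
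In this section the constants $c$ may depend also on $A$ and $T$.

The truncated velocity (\ref{vtr}) is computed from the actual $\psi$. Let us first compare it with the velocity $\bar v_A$
that (\ref{vbar}) assigns to $\hat\rho_A$. Expanding $\psi$ in the eigenstates of $\hat\rho_B$, whose weights are $p^B_m$, gives
\begin{equation}
 v_A^{\rm tr}=\frac{\sum_mp_m^B\,\im[\xi_m(\Phi^A)^*\,\xi_m(\nabla\Phi^A)]}{\sum_mp_m^B\,|\xi_m(\Phi^A)|^2},
\end{equation}
where the $\xi_m$ are independent copies of $\xi$ under ${\sf G}$. The numerator and the denominator are weighted averages of
independent, identically distributed smooth functions, with means $j_A$ and $\rho_A$. In any Sobolev norm in $(x_A,t)$,
their mean square deviations are at most $c\,\Tr\hat\rho_B^2$. The same then holds in the supremum norm.
The density $\|\psi\|^2$ of the actual distribution of $\xi$ with respect to ${\sf G}$ has second moment at most 2.
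Hence, on any compact subset of $\{\rho_A>0\}$,
\begin{equation}\label{vclose}
 \sup|v_A^{\rm tr}-\bar v_A|=O\big((\Tr\hat\rho_B^2)^{1/2}\big)\quad\mbox{in probability.}
\end{equation}
This is a form of canonical typicality \cite{canonical,popescu}. The right-hand side is $O(N^{-1/2})$ for the ideal gas,
and tends to zero for the interacting gas by (\ref{purity}).

\subsection{The equation of motion of the subsystem}

We apply Theorem~\ref{THaver} with $I$ equal to the set of coordinates of $A$, and with
${\cal O}=\{\rho_A(x_A,t)\ge\rho_*,\ 0\le t\le T\}$ for some $\rho_*>0$.
On ${\cal O}$ all quantities built from $e^A$ and its derivatives are bounded, by constants that depend on $\rho_*$ but not on $N$.
A label $B$ denotes a quantity computed for the gas alone.

Since $e=e^A\otimes e^B$, we have $\bar v=(\bar v_A,0)$ and $C=C^A\oplus C^B$. For $j$ in $B$ and $k$ in $A$,
\[
 e_{jk}=e_k^A\otimes e_j^B ,\qquad e_j=e^A\otimes e_j^B .
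\]
These two vectors are orthogonal, so the gas does not contribute to $\mu_I$. With $\bar E$ equal to the mean energy of the gas, we get
\[
 \kappa_I+|\mu_I|\le c,\quad \lambda\le c+\lambda_B,\quad b_I^2\le c\,(1+\kappa_B),\quad
 \|D_te\|+\tau_I\le c\,(1+\vartheta_B).
\]
Take $q=\kappa_B+\epsilon N$, for which $q'=0$. Then (\ref{calE}) gives
\begin{equation}\label{EA}
 {\cal E}_I\le\frac cq\left[\epsilon N+\sqrt{(1+\lambda_B)(1+\kappa_B)}+\vartheta_B
 +\frac{\sqrt{1+\lambda_B}\,|\nabla\kappa_B|}{q}\right].
\end{equation}

For the ideal gas we may put $\epsilon=0$. By (\ref{ideal}), ${\cal E}_I\le cN^{-1/2}$, and (\ref{main}) gives
\begin{equation}\label{DA1}
 \E\,{\cal D}_I\le cN^{-1/2}.
\end{equation}

For the interacting gas we keep $\epsilon>0$ fixed. The first two terms in (\ref{main}) tend to zero because $q\ge\epsilon N$.
In (\ref{EA}) we use $|\nabla\kappa_B|/q^2\le2b_B/(\epsilon N)^{3/2}$. By (\ref{theta}), (\ref{four}), (\ref{btau}) and (\ref{lambda}),
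the averages of all terms but the first are $O(N^{-1/16}+\sigma)$. The first one obeys
\[
 \left\langle\frac{\epsilon N}{\kappa_B+\epsilon N}\right\rangle\le\sqrt\epsilon+\PP(\kappa_B\le\sqrt\epsilon\,N).
\]
We let $N\to\infty$ and then $\epsilon\to0$. By (\ref{kappa}),
\begin{equation}\label{DA2}
 \E\,{\cal D}_I\to0 .
\end{equation}

\subsection{Convergence of the trajectories}

Let $\bar X_A(t)$ be the integral curve of $\bar v_A$ that starts at $X_A(0)$. The initial point has the density $\rho_A(\cdot,0)$,
so the distribution of this curve does not depend on $N$. By Sec.~\ref{SECreview}, we can choose $\rho_*$ so that
$\rho_A(\bar X_A(t),t)\ge2\rho_*$ on $[0,T]$, except on an event of arbitrarily small probability.

Outside this event, the balls of some fixed radius $\ell>0$ around $\bar X_A(t)$ lie in $\{\rho_A\ge\rho_*\}$, and $\bar v_A$ has
a fixed Lipschitz constant $L_*$ on them. Until $X_A$ first leaves these balls, Gronwall's inequality gives
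\begin{equation}
 |X_A(t)-\bar X_A(t)|\le e^{L_*T}\,{\cal D}_I .
\end{equation}
If the right-hand side is smaller than $\ell$, then $X_A$ never leaves them, and the bound holds on all of $[0,T]$.
The same argument applies to $X_A^{\rm tr}$, with ${\cal D}_I$ replaced by $T\sup_{\cal O}|v_A^{\rm tr}-\bar v_A|$.
It remains to insert (\ref{vclose}), (\ref{DA1}) and (\ref{DA2}).

\subsection{Summary}

We have proved the following. The last statement in it is (\ref{u}).

\begin{theorem}\label{THsub}
Let $A$ be a fixed system in any smooth state $\hat\rho_A$, and let $B$ be an ideal gas, or an interacting gas with $\sigma\to0$.
Let $\hat H=\hat H_A+\hat H_B$ on $[0,T]$, and let the wave function be ${\rm GAP}(\hat\rho_A\otimes\hat\rho_B)$-distributed.
Then the actual and the truncated trajectory of $A$, started at the same point, obey
\begin{equation}\label{final}
 \sup_{0\le t\le T}|X_A(t)-X_A^{\rm tr}(t)|\to0\quad\mbox{in probability as }N\to\infty .
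\end{equation}
For the ideal gas, $\sqrt N$ times this supremum is bounded in probability.
The same holds with $X_A^{\rm tr}$ replaced by $\bar X_A$. On the other hand,
\begin{equation}
 \E\,|\dot X_A-\bar v_A(X_A,t)|^2=\frac12\int dx_A\,\rho_A\,\tr C^A
\end{equation}
does not depend on $N$.
\end{theorem}

As an example, let $A$ be a free particle on a ring, in the equal mixture of $e^{ikx}$ and $e^{-ikx}$ with $k\ne0$. Here $\bar v_A=0$ and $C^A=k^2$.
If the two waves were paired with environment states of disjoint supports, the particle would move with velocity $k$ or $-k$.
When they are paired with typical thermal states, its mean square velocity is $k^2/2$, but in the limit it does not move at all.

\section{Conclusion}
\label{SECconc}

The truncated trajectories were justified in \cite{nikolic} by the distribution of positions at a single time.
We have shown that, when the traced-out environment is a large gas in a typical state, they are also the limit of the actual paths.
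In the same sense, the law of motion with a density matrix \cite{dgtz,maroney} follows from ordinary Bohmian mechanics of spinless particles.
What the partial trace removes is a rapid oscillation of small amplitude.

This oscillation carries all of the Bohmian kinetic energy in equilibrium. By (\ref{u}) and (\ref{polar}),
\begin{equation}
 \frac12\,\E|\dot X|^2=\frac12\left(\langle\hat K\rangle-\frac12\int|\nabla\sqrt\rho|^2\right).
\end{equation}
So the equipartition proposed in \cite{destefani} holds exactly in the GAP ensemble when $\rho$ is uniform, and otherwise has the
correction shown. Moreover, for the ideal gas (\ref{conc}) gives $\frac12|\dot X|^2=\bar E\,(1+o(1))/(2r^2)$ in probability,
where $r^2$ remains random as $N\to\infty$. The actual kinetic energy per particle thus has no sharp thermodynamic value.
This supports the warning in \cite{nikolic} against identifying temperature with the motion of Bohmian particles.
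None of this changes any measurable prediction. In particular, a gas in which a particle is being tracked by an apparatus
is not in a state of the kind assumed in Theorem~\ref{THgas}.

Several questions remain open. Theorem~\ref{THaver} allows any smooth coupling, but we have shown that its right-hand side is small only
for coupled particles in equilibrium, and for a nonequilibrium subsystem that does not interact with the gas during the time considered.
Some restriction on what is traced out is necessary. If $\hat\rho_A$ is pure, the gas has no effect on $A$, and the trajectory of one part of $A$
in general depends on the positions in the other part. We have not treated gases of fermions, singular potentials, or the microcanonical
ensemble of an interacting gas. We do not claim that the exponents are optimal, and for the interacting gas we have no rate in (\ref{final}).
Finally, our bounds say nothing about the limit of long times at fixed $N$.

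\end{document}
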